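\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\alg}[1]{\mathfrak{#1}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\vv}{\mathfrak{v}}
\newcommand{\heis}{\mathfrak{heis}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\AdSS}{\ensuremath{\mathrm{AdS}_5\times S^5}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rank}{rank}

\title{\bf Abelian T-duality classes of homogeneous\\ Yang--Baxter deformations of \AdSS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the Yang--Baxter deformations of \AdSS{} generated by real bosonic solutions of the homogeneous classical Yang--Baxter equation, up to local chains of coordinate transformations and Abelian T-dualities along non-null directions. A deformation is T-dual to undeformed \AdSS{} unless the generators in its $r$-matrix have a particular Heisenberg algebra as their derived algebra. The exceptions form a one-parameter family of inequivalent classes, represented by explicit $r$-matrices of rank four. To prove that they cannot be undone, we show that the backgrounds involved have no accidental isometries. Every class contains a solution of the usual type II supergravity equations. A unimodular deformation is undone by exactly as many T-dualities as the rank of its $r$-matrix, and by no fewer.
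\end{abstract}

\tableofcontents

\section{Introduction}

Yang--Baxter sigma models \cite{Klimcik} give a large family of integrable deformations of the \AdSS{} superstring \cite{DMV,KMY}. In the homogeneous case \cite{KMY} the input is a skew-symmetric solution $r$ of the classical Yang--Baxter equation (CYBE). The deformed background solves the generalized supergravity equations \cite{scale,WT}, and it solves the usual ones when $r$ is unimodular \cite{BW0}.

\medskip

One would like to know how far these backgrounds are from \AdSS{} itself. Orlando, Reffert, Sakamoto and Yoshida \cite{ORSY} worked out six non-Abelian examples and brought three of them back to \AdSS{} by T-dualities and non-linear changes of coordinates. For two others they found no dual supergravity solution, and for the last one they found such a solution but could not return to \AdSS. They suggested that the return is not always possible and asked for a criterion.

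\medskip

Several partial answers followed. Abelian $r$-matrices give TsT transformations \cite{OvT}, and many unimodular ones give sequences of non-commuting TsT transformations \cite{BW0,vT}. In general the deformation is a \emph{non-Abelian} T-duality with a topological term, as conjectured by Hoare and Tseytlin \cite{HT} and proved by Borsato and Wulff \cite{BW1,BW2,BW3}. Sakamoto and Sakatani \cite{SS} pointed out that this leaves open whether Abelian T-dualities and gauge transformations suffice. For certain non-Abelian duals, such a decomposition was studied in \cite{Bugden}.

\medskip

The closest earlier work is \cite{BW2}. It shows that an Abelian T-duality along a manifest isometry adds a generator to the dualized algebra or removes one. For a solvable algebra one may therefore try to remove the generators one by one. As noted in \cite{BW2}, a step fails when the isometry is null. This happens already for $r=(P_0-P_3)\wedge D$, so one has to look for detours. Conversely, to prove that no detour exists one must know \emph{all} isometries of all intermediate backgrounds.

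\medskip

In this paper we solve both problems for every real bosonic $r$-matrix and every value of the deformation parameter. The result is Theorem~\ref{thm:main}. A chain of non-null T-dualities to \AdSS{} exists except in one family of cases, labelled by a parameter $0<\theta<1$ which is itself invariant under T-duality. All six examples of \cite{ORSY} can be undone. Nevertheless, the suggestion that some deformations cannot be undone is correct.

\medskip

Section~\ref{sec:setup} describes the backgrounds and states the classification. Section~\ref{sec:rigid} determines their isometries, and Section~\ref{sec:solv} shows that only solvable algebras occur. The classification is proved in Section~\ref{sec:chain} and applied to the examples of \cite{ORSY} in Section~\ref{sec:examples}. Section~\ref{sec:concl} contains our conclusions.

\section{Yang--Baxter backgrounds and their T-duals}
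\label{sec:setup}

By a \emph{background} we mean a metric, a three-form $H=dB$ and rescaled R-R field strengths $\cF=\exp(\Phi) F$. Backgrounds are considered locally, up to diffeomorphisms and the overall sign of $\cF$.

A \emph{T-duality} is the Buscher transformation \cite{Buscher,Hassan} along a non-null vector field that preserves these fields. As in \cite{scale,ORSY}, the dilaton need not be invariant, and time-like directions are allowed at the price of an imaginary $\cF$. The choice of an invariant gauge for $B$ affects the result only by a shift of the dual coordinate and a gauge transformation. Two backgrounds are called \emph{T-dual} if a finite chain of T-dualities connects them.\footnote{A simultaneous duality along several commuting directions is such a chain, because two independent Killing vectors always have a non-null linear combination. See the proof of Lemma~\ref{lem:abelian}.}

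\subsection{The gauged action}

Let $\mathsf G=SO(2,4)\times SO(6)$ and $\mathsf H=SO(1,4)\times SO(5)$, with $\alg g=\alg h\oplus\alg m$. Let $(\cdot,\cdot)$ be the invariant form on $\alg g$ which gives the metric of \AdSS{} on $\alg m$. A \emph{pair} $(\f,\omega)$ consists of a subalgebra $\f\subset\alg g$ and a two-form on $\f$ satisfying the cocycle identity
\begin{equation}\label{cocycle}
\omega(y,[w,w'])=\omega([y,w],w')+\omega(w,[y,w'])\,.
\end{equation}
For $\nu\in\f^*$ we set $A_\nu=\omega+\nu([\cdot,\cdot])$. To a pair one associates the Lagrangian \cite{BW1}
\begin{equation}\label{L}
\mathcal L=(j_+^{\alg m},j_-^{\alg m})-\partial_+\nu(a_-)+\partial_-\nu(a_+)+A_\nu(a_+,a_-)\,,\qquad
j_\pm=g^{-1}(\partial_\pm+a_\pm)g\,,
\end{equation}
with $g\in\mathsf G$ and $a_\pm\in\f$. Its gauge symmetries are the right action of $\mathsf H$ and
\begin{equation}\label{gauge}
\delta g=yg\,,\qquad \delta\nu=-A_\nu(y,\cdot)\,,\qquad \delta a=-\partial y+[y,a]\,,\qquad y\in\f\,.
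\end{equation}

The term quadratic in $a_\pm$ is the bilinear form
\begin{equation}
\cO=G_x+A_\nu
\end{equation}
on $\f$, where $G_x(y,y')$ is the scalar product of the two Killing vectors at the point $x=g\mathsf H$. We call the pair \emph{regular} if $\det\cO$ does not vanish identically in $(x,\nu)$. By analyticity it is then non-zero on an open dense set, where eliminating $a_\pm$ gives a sigma model on a ten-dimensional Lorentzian space $M(\f,\omega)$. Conjugating the pair by $\mathsf G$, or adding a coboundary to $\omega$, is a change of coordinates.

\medskip

We use the following results of \cite{BW2,BW3}.
\begin{itemize}
\item The relations $\partial_\pm X=E_\pm j_\pm^{\alg m}$ define two orthonormal frames $E_\pm:\alg m\to TM$. If one spinor index is referred to each frame, the R-R bispinor of $M(\f,\omega)$ has the same constant components as that of \AdSS.
\item $M(\f,\omega)$ solves the generalized type II equations. If $\f$ is unimodular, it solves the usual ones with $\Phi=-\frac12\log|\det\cO|$.
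\item Let $r\in\Lambda^2\alg g$ solve the homogeneous CYBE. Its \emph{support} $\f$, the image of $r:\alg g^*\to\alg g$, is a subalgebra of dimension $\rank r$, and $r^{-1}$ is a non-degenerate cocycle on it. The Yang--Baxter background with parameter $\eta$ is $M(\f,\omega)$ with $\omega\propto\eta^{-1}r^{-1}$, in the gauge $\nu=0$. The $r$-matrix is unimodular exactly when $\f$ is.
\end{itemize}

\subsection{Adding and removing a generator}

We call $(\f,\omega)$ and $(\f^+,\omega^+)$ \emph{adjacent} if $\f$ is an ideal of codimension one in $\f^+=\f+\R y$ and $\omega$ is the restriction of $\omega^+$. The next lemma is essentially contained in Section 3 of \cite{BW2}. We recall its derivation because we need the norms.

\begin{lemma}\label{lem:step}
Consider two adjacent pairs. If $(\f,\omega)$ is regular, then
\begin{equation}\label{manifest}
\delta g=yg\,,\qquad \delta\nu=-A^+_\nu(y,\cdot)|_\f
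\end{equation}
is a symmetry of $M(\f,\omega)$ with squared norm $\det\cO^+/\det\cO$. If $(\f^+,\omega^+)$ is regular, the shift of $\nu(y)$ is a symmetry of $M(\f^+,\omega^+)$ with squared norm $\det\cO/\det\cO^+$. If both are regular, T-duality along these vectors exchanges the two backgrounds.
\end{lemma}

\begin{proof}
In the Lagrangian of $(\f^+,\omega^+)$ write $a=a'+\beta y$ with $a'\in\f$. Since $[\f^+,\f^+]\subset\f$, the component $\nu(y)$ enters only as a Lagrange multiplier for $d\beta=0$. Solving this by $\beta=d\vartheta$ and applying the gauge transformation $\exp(\vartheta y)$ gives the Lagrangian of $(\f,\omega)$, with $\vartheta$ the parameter of the flow (\ref{manifest}). Hence, once $a'$ is eliminated, we have Buscher's first-order Lagrangian for this flow.

The first norm is the coefficient of $\beta_+\beta_-$, which is a Schur complement. The second is the corresponding diagonal entry of $(\cO^+)^{-1}$. Both symmetries leave $j_\pm$ invariant, so they preserve $\cF$. The currents $j_\pm$ are common to the two models, so the bispinors are related by the rule of \cite{Hassan}.
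\end{proof}

We write $\f\sim\f'$ if two pairs are connected by a chain of adjacent \emph{regular} pairs, conjugations and additions of coboundaries. Subalgebras carry the restricted cocycle unless stated otherwise. Such a chain gives a chain of T-dualities near a generic point: extend $\nu$ to $\alg g$ and avoid the zeros of finitely many determinants. The pair $\f=0$ is undeformed \AdSS.

\subsection{A light-cone basis and the classification}

We write the $\mathrm{AdS}_5$ metric as $z^{-2}(-2\,du\,dv+dx^idx^i+dz^2)$, with $i=1,2$, and use the Killing vectors
\begin{equation}
\begin{gathered}
e=\partial_v\,,\qquad P_i=\partial_i\,,\qquad N_i=u\partial_i+x^i\partial_v\,,\qquad L=x^1\partial_2-x^2\partial_1\,,\\
\Delta=2v\partial_v+x^i\partial_i+z\partial_z\,,\qquad Y_-=\partial_u\,,\qquad Y_0=2u\partial_u+x^i\partial_i+z\partial_z\,,\\
Y_+=u^2\partial_u+u(x^i\partial_i+z\partial_z)+\tfrac12(x^ix^i+z^2)\partial_v\,,\qquad J=Y_-+Y_+\,.
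\end{gathered}
\end{equation}
The bracket of $\alg g$ is minus the commutator of vector fields. The generators $P_i,N_i,e$ span a Heisenberg algebra $\heis$ with $[N_i,P_j]=\delta_{ij}e$, and $Y_\pm,Y_0$ span $\alg{sl}_2=\alg{sl}(2,\R)$. The normalizer of $\R e$ is
\begin{equation}
\alg p=\bigl((\alg{sl}_2\oplus\R\Delta\oplus\R L)\ltimes\heis\bigr)\oplus\alg{so}(6)\,,
\end{equation}
which is also the stabilizer of a totally null plane in $\R^{2,4}$.

On $\langle P_i,N_i\rangle=\R^2\otimes\R^2$, the algebra $\alg{sl}_2$ acts on the first factor, $L$ rotates the second, and $\Delta$ acts as the identity. In particular
\begin{equation}
[J,P_i]=N_i\,,\quad [J,N_i]=-P_i\,,\quad [Y_0,P_i]=P_i\,,\quad [Y_0,N_i]=-N_i\,,\quad[\Delta,e]=2e\,.
\end{equation}
Now define
\begin{equation}
w_1=P_1+\theta N_2\,,\quad w_2=N_1-\theta P_2\,,\qquad W_\theta=\langle w_1,w_2\rangle\,,\quad \vv_\theta=W_\theta\oplus\R e\,.
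\end{equation}
Since $[w_2,w_1]=(1+\theta^2)e$, the algebra $\R\Delta+\vv_\theta$ has a non-degenerate coboundary, whose inverse is
\begin{equation}\label{rtheta}
r_\theta=\frac12\,\Delta\wedge e+\frac{(N_1-\theta P_2)\wedge(P_1+\theta N_2)}{1+\theta^2}\,.
\end{equation}
These are extended Jordanian $r$-matrices, of the type called $R_9$ in \cite{BD}.

\begin{theorem}\label{thm:main}
Let $r$ be a real skew-symmetric solution of the homogeneous CYBE on $\alg{so}(2,4)\oplus\alg{so}(6)$ with support $\f$. Let $\eta\neq0$ be any value for which the deformed background exists, and consider this background near a generic point.
\begin{enumerate}
\item[(a)] If $[\f,\f]$ is not conjugate to any $\vv_\theta$ with $0<\theta<1$, the background is T-dual to undeformed \AdSS.
\item[(b)] If $[\f,\f]$ is conjugate to $\vv_\theta$ with $0<\theta<1$, the background is T-dual to a deformation generated by $r_\theta$. It is T-dual neither to \AdSS{} nor to a deformation with a different $\theta\in(0,1)$.
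\item[(c)] In every case the background is T-dual to a solution of the usual type II equations.
\item[(d)] A chain leading to \AdSS{} contains at least $\rank r$ T-dualities. If $r$ is unimodular, there is a chain with exactly $\rank r$ T-dualities. All its backgrounds solve the usual equations, and each step preserves the dilaton along the dualized direction.
\end{enumerate}
\end{theorem}

\section{Absence of accidental isometries}
\label{sec:rigid}

In this section we show that Lemma~\ref{lem:step} accounts for every T-duality of $M(\f,\omega)$. The idea is to reconstruct the action of the Drinfeld double, familiar from dressing cosets \cite{KS}, from the supergravity fields alone.

\begin{proposition}\label{prop:rigid}
Let $(\f,\omega)$ and $(\f',\omega')$ be regular.
\begin{enumerate}
\item[(a)] If open subsets of $M(\f,\omega)$ and $M(\f',\omega')$ are isomorphic as backgrounds, then $\f$ and $\f'$ are conjugate under $O(2,4)\times O(6)$.
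\item[(b)] The non-zero local vector fields preserving the background $M(\f,\omega)$ are exactly those described in Lemma~\ref{lem:step}. Hence every T-duality leads to an adjacent regular pair.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{The action of the double.} Let $\mathcal P$ be the local quotient of $\mathsf G\times\f^*$ by (\ref{gauge}). For $y\in\alg g$ the vector fields
\begin{equation}
V(y)=(gy,\,0)\,,\qquad U(y)=\bigl(0,\,(\Ad_gy,\cdot)|_\f\bigr)
\end{equation}
commute with (\ref{gauge}) and span all tangent spaces. They satisfy
\[
[V(y),V(y')]=V([y,y'])\,,\qquad [V(y),U(y')]=U([y,y'])\,,\qquad [U(y),U(y')]=0\,.
\]
They thus define a transitive action on $\mathcal P$ of the semidirect sum $\alg d$ of $\alg g$ with an Abelian copy of $\alg g$. For $p\in\alg m$ put $V_\pm(p)=V(p)\pm U(p)$. These generate $\alg d$ because $[\alg m,\alg m]=\alg h$, and
\begin{equation}\label{VV}
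[V_+(p),V_-(q)]=V([p,q])\,.
\end{equation}

The equations for the gauge fields are
\[
\partial_\pm\nu-A_\nu(a_\pm,\cdot)=\pm(\Ad_gj_\pm^{\alg m},\cdot)|_\f\,.
\]
Together with $\partial_\pm g+a_\pm g=gj_\pm$, they say that the velocity in $\mathcal P$ along $\sigma^\pm$ is $V_\pm(j_\pm^{\alg m})+V(j_\pm^{\alg h})$. Invertibility of $\cO$ means that (\ref{gauge}) acts freely and that $T\mathcal P=V_\pm(\alg m)\oplus V(\alg h)$ for either sign. So $\mathcal P$ is an $\mathsf H$-bundle over $M$, and $V_\pm(p)$ projects to $E_\pm p$.

\medskip

\emph{The connections.} The equation for $\nu$ makes $a$ flat, and hence also $j$. Combined with the equation for $g$, this gives
\begin{equation}
\partial_\mp j_\pm^{\alg m}+[j_\mp^{\alg h},j_\pm^{\alg m}]=0\,.
\end{equation}
Thus $\partial_\pm X$ is parallel along $\sigma^\mp$ for the connection whose connection form in the frame $E_\pm$ is $j^{\alg h}_\mp$. The sigma-model equations say the same for the metric connections $\nabla^\pm$ with torsion $\pm H$. The difference of two connections is a tensor, and $\partial_+X$ and $\partial_-X$ can be prescribed freely at a point. The connections therefore agree. It follows that $E_+$ is $\nabla^+$-parallel along $V_-(p)$ and that $E_-$ is $\nabla^-$-parallel along $V_+(p)$.

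\medskip

\emph{Reconstruction of $V_\pm$.} The bispinor of \AdSS{} is a Weyl block of $\Gamma_{01234}$. This is a spinor lift of the involution $\Sigma$ of $\alg m$ which has opposite signs on the two factors. By its action on spinor bilinears, $\cF$ therefore determines the Lorentz transformation $T=E_-\Sigma E_+^{-1}$ of $TM$ up to a sign.

Embed $\mathcal P$ by $E_+$ into the bundle $\mathcal Q$ of all orthonormal frames $E:\alg m\to TM$. Extend $V_\pm(p)$ to $\mathcal Q$ as follows:
\begin{itemize}
\item $V_+(p)$ is the horizontal lift of $Ep$ for the connection $T^{-1}\nabla^-T$;
\item $V_-(p)$ is the horizontal lift of $TE\Sigma p$ for the connection $\nabla^+$.
\end{itemize}
By the previous step these agree with the old fields on $\mathcal P$. Up to the sign of $V_-$, they depend only on the background. They are tangent to each translate $\mathcal P\Lambda$ with $\Lambda\in O(1,9)$, where they are the translates of $V_+(\Lambda p)$ and $V_-(\Sigma\Lambda\Sigma p)$.

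\medskip

\emph{Part (a).} An isomorphism lifts to a Lorentz-equivariant map $\mathcal Q\to\mathcal Q'$ sending $V_+$ to $V'_+$ and $V_-$ to $\varepsilon V'_-$, with $\varepsilon=\pm1$. Since the $V_\pm$ generate $T\mathcal P$, it maps $\mathcal P$ locally into a single translate $\mathcal P'\Lambda$. The right-hand side of (\ref{VV}) is an infinitesimal frame rotation, so
\[
\ad[p,q]=\varepsilon\,\Lambda^{-1}\,\ad[\Lambda p,\Sigma\Lambda\Sigma q]\,\Lambda\qquad\text{on }\alg m\,.
\]
Hence $\Lambda$ normalizes $\alg h$, which means $\Lambda\in O(1,4)\times O(5)$. Such a $\Lambda$ commutes with $\Sigma$ and extends to an automorphism of $\alg g$, so $\varepsilon=1$. The two actions of $\alg d$ are therefore equivalent up to this automorphism.

The stabilizer in $\alg d$ of the point $(1,\nu)$ is
\begin{equation}
\alg l=\bigl\{V(w)+U(\xi)\ :\ w\in\f\,,\ (\xi,\cdot)|_\f=-A_\nu(w,\cdot)\bigr\}\,.
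\end{equation}
At a general point it is conjugated by $g^{-1}$. Its projection to $\alg g$ is $\Ad_g^{-1}\f$, which proves (a).

\medskip

\emph{Part (b).} Apply the above to the flow of a symmetry. Now $\Lambda$ is close to the identity, so it lies in $\mathsf H$. The symmetry therefore lifts to a vector field on $\mathcal P$ that commutes with $\alg d$. Such a field is determined by its value at one point, which we take to be $(1,\nu)$ after a conjugation. This value $V(y)+U(\zeta)$ must normalize $\alg l$. Explicitly, $[y,\f]\subset\f$ and
\begin{equation}\label{norm}
A_\nu([y,w],w')+A_\nu(w,[y,w'])=-(\zeta,[w,w'])\,,\qquad w,w'\in\f\,.
\end{equation}

If $y\notin\f$, this says that $A^+_\nu(y,\cdot)=-(\zeta,\cdot)|_\f$ extends $A_\nu$ to a cocycle on $\f+\R y$. The symmetry then coincides with (\ref{manifest}). If $y\in\f$, we subtract an element of $\alg l$ to make $y=0$. Then $(\zeta,\cdot)$ vanishes on $[\f,\f]$. Its kernel in $\f$ is an ideal of codimension one, and the symmetry is the shift in Lemma~\ref{lem:step}.

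Conversely, the fields of Lemma~\ref{lem:step} preserve the frames and are non-zero on $\mathcal P$. They are therefore the lifts of non-zero vector fields on $M$.
\end{proof}

As a first consequence, several generators can be removed at once without meeting a null direction.

\begin{lemma}\label{lem:abelian}
If $[\f,\f]\subset\f'\subset\f$ and both pairs are regular, then $\f\sim\f'$ by a descending chain.
\end{lemma}

\begin{proof}
We may assume that the codimension is at least two. By Proposition~\ref{prop:rigid}, formula (\ref{manifest}) embeds $\f/\f'$ linearly into the Killing vectors of $M(\f',\omega)$. If all of these were null, they would be mutually orthogonal and hence pointwise proportional, since the signature is Lorentzian. But if $k\neq0$ and $hk$ are both Killing vectors, the function $h$ is constant. So some $y$ gives a non-null vector, and $\f'+\R y$ is regular. Now use induction on the codimension.
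\end{proof}

\section{Solvability of real classical $r$-matrices}
\label{sec:solv}

Solvability of the support is stated in \cite{HT}. It does not follow from the existence of a non-degenerate cocycle alone, and it fails for the complexified conformal algebra \cite{FLMM}. We therefore give a proof for our real form.

\begin{proposition}\label{prop:solv}
A subalgebra $\f\subset\alg g$ with a non-degenerate cocycle $\omega$ is solvable. If it is not Abelian, it is conjugate to a subalgebra of $\alg p$.
\end{proposition}

\begin{proof}
Let $\f=\alg s\ltimes\alg r$ be a Levi decomposition. The ideal $\alg j=[\f,\alg r]$ consists of nilpotent matrices, so it lies in $\alg{so}(2,4)$. Suppose $\alg j\neq0$. The last non-zero space $\alg j^k\R^{2,4}$ is $\f$-invariant. It lies in the image of $\alg j$ and is annihilated by $\alg j$, so it is totally null. If it is a plane, $\f$ is conjugate into $\alg p$. If it is a line, $\f$ is conjugate into $\alg w\oplus\alg{so}(6)$, where $\alg w$ is the Poincar\'e algebra extended by the dilatation.

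A solvable subalgebra of $\alg{so}(1,3)\cong\alg{sl}(2,\mathbb C)$ fixes a null line of $\R^{1,3}$ by Lie's theorem. So a non-Abelian solvable $\f$ preserves a null plane in both cases. This proves the second claim.

\medskip

Now suppose $\alg s\neq0$. For any semisimple subalgebra $\alg s'$ with centralizer $\f^{\alg s'}$, complete reducibility and (\ref{cocycle}) give
\begin{equation}\label{split}
\f=[\alg s',\f]\oplus\f^{\alg s'}\,,\qquad \omega(\alg s',\f^{\alg s'})=0\,.
\end{equation}
Every cocycle on a simple algebra is exact and degenerate. So no simple ideal of $\alg s$ commutes with $\alg r$. Hence $\alg j\neq0$, and $\alg s$ projects injectively to $\alg{so}(2,4)$. The subalgebra $\alg i$ generated by $[\alg s,\f]$ is an ideal by (\ref{split}). In each of the two cases we find a vector in the kernel of $\omega$.

\emph{The case $\f\subset\alg p$.} After a conjugation, $\alg s=\alg{sl}_2$ and $\alg i=\alg s+W+\R e$. Here $W=\R^2\otimes C$ for a non-zero subspace $C\subset\R^2$, so the bracket $W\times W\to\R e$ is non-degenerate. By adding a small coboundary we may assume that $\omega$ is non-degenerate on $W$ as well as on $\f$. Since $e$ is central in $\alg i=[\alg i,\alg i]$, we have $\omega(e,\alg i)=0$.

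The $\omega$-orthogonal in $\alg i$ of the ideal $W+\R e$ is then a subalgebra complementary to $W$. Let $\alg s'\cong\alg{sl}_2$ be its Levi factor. As $\dim\alg s'$ is odd, some non-zero $t\in\alg s'$ has $\omega(t,\alg s')=0$. Then $\omega(t,\alg i)=0$, and $\omega(t,\f)=0$ by (\ref{split}).

\emph{The case $\f\subset\alg w\oplus\alg{so}(6)$.} Here $\alg s$ is $\alg{so}(3)$, $\alg{so}(1,2)$ or $\alg{so}(1,3)$, and it fixes no null line of $\R^{1,3}$. The argument of the first paragraph, applied to $\R^{1,3}$, then shows that $\alg j$ consists of translations. So $\alg i=\alg s\ltimes\alg t$, with $\alg t$ the vector representation, and $\f^{\alg s}$ acts on $\alg i$ only by rescaling $\alg t$.

We have $H^2(\alg i)=(\Lambda^2\alg t^*)^{\alg s}=0$, so $\omega=\lambda([\cdot,\cdot])$ on $\alg i\times\alg i$ for some $\lambda\in\alg i^*$. By (\ref{cocycle}) and $\alg i=[\alg i,\alg i]$, the same formula holds on $\alg i\times\f$. The kernel of $\omega|_{\alg i}$ is non-zero, because the Casimir $P^2$ excludes open coadjoint orbits. It has dimension at least two, because $\dim\alg i$ is even. On this kernel $\omega(t,\f^{\alg s})=0$ is at most one linear condition, so it has a non-zero solution.
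\end{proof}

\section{Undoing the deformations}
\label{sec:chain}

From now on all algebras lie in $\alg p$. We use the projection $\pi:\alg p\to\alg{sl}_2$ and the character $\chi$ defined by $[y,e]=\chi(y)e$. When $e\in\f$ we also use the linear form $\varphi=\omega(e,\cdot)$. We call a pair \emph{null} if $e\in\f$ and $\pi$, $\chi$ and $\varphi$ all vanish on $\f$.

For $e,y\in\f$ we have
\begin{equation}\label{Oe}
G_x(e,y)=-y^u/z^2\,,\qquad A_\nu(e,y)=\varphi(y)-\nu(e)\chi(y)\,.
\end{equation}
The component $y^u$ is a polynomial in $u$, which vanishes identically exactly when $\pi(y)=0$. For $c\in\R^2$ we write $P_c=c^iP_i$ and $N_c=c^iN_i$.

\subsection{Criteria for regularity}

\begin{lemma}\label{lem:reg}
Let $\pi(\f)=0$. If the pair is not null, it is regular. If it is null, the left and right kernels of $\cO$ equal $\R e$ for generic $(x,\nu)$.
\end{lemma}

\begin{proof}
The elements of $\f$ are tangent to the hypersurfaces $u=u_0$, where the metric is positive semi-definite with kernel $e$. Let $y$ be in the left or right kernel of $\cO$. Then $G_x(y,y)=0$, so $y$ is parallel to $e$ at $x$. Consequently $y$ lies in $\alg k=\ker A_\nu$.

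Fix a generic $\nu$. Then $\alg k$ is Abelian by the argument of \cite{DV}: if $\nu'([y,y'])\neq0$ for some $y,y'\in\alg k$, then $A_{\nu+t\nu'}$ has larger rank for small $t\neq0$.

The quotient of the hypersurface $u=u_0$ by $e$ is the Riemannian space $H^3\times S^5$. The elements acting trivially on it have the form $N_c-u_0P_c$ modulo $\R e$. Now
\[
[N_c-u_0P_c\,,\,N_{c'}-u_1P_{c'}]=(u_0-u_1)(c\cdot c')\,e\,,
\]
so $\alg k$ contains such an element with $c\neq0$ for at most two values of $u_0$. For any other $u_0$, the quotient $\alg k/(\alg k\cap\R e)$ is an Abelian algebra of Killing vectors on $H^3\times S^5$.

Take a point where its orbits have maximal dimension, and suppose that one of these Killing vectors vanishes there. Its derivative is antisymmetric, annihilates the tangent space of the orbit, and takes values in that space. So the derivative vanishes, and the Killing vector is zero. At such points $y\in\R e$. Finally, by (\ref{Oe}), $e$ belongs to $\alg k$ for generic $\nu$ exactly when the pair is null.
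\end{proof}

\begin{lemma}\label{lem:moves}
Let $\vv\subset\heis$ be null, and let $b,b'$ normalize $\vv$.
\begin{enumerate}
\item[(a)] The pair $\R b+\vv$ is regular unless $\pi(b)$, $\chi(b)$ and $\varphi(b)$ all vanish.
\item[(b)] Suppose that it is regular. Let $\vv_1\subset\vv$ be the sum of the generalized eigenspaces of $\ad b$ with non-zero eigenvalues. Then $\R b+\vv\sim\R b+\R e+\vv_1$ by a descending chain.
\item[(c)] Suppose that $[b,b']\in\vv$, that $\omega$ is defined on $\R b+\R b'+\vv$ with $\varphi=0$, and that $\chi(b)\neq0$. If $\R b'+\vv$ is regular, then $\R b+\vv\sim\R b'+\vv$ in at most two steps.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Expanding along the row and the column of $e$ gives
\[
\det\cO=-\cO(e,b)\,\cO(b,e)\,\det\cO|_{\vv/\R e}\,.
\]
The claim follows from (\ref{Oe}) and Lemma~\ref{lem:reg}. This argument applies to any null subalgebra of codimension one, whether or not it lies in $\heis$.

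(b) The map $\ad b$ is nilpotent on $\vv/(\R e+\vv_1)$. Choose a complete flag $\vv^j$ from $\R e+\vv_1$ to $\vv$ with $[b,\vv^j]\subset\vv^{j-1}$. Consecutive pairs $\R b+\vv^j$ are adjacent, and they are regular by (a).

(c) We may assume that $b$ and $b'$ are independent modulo $\vv$. Adding a constant $\kappa$ to $\omega(b,b')$ preserves the cocycle identity and both restrictions. It suffices to make $\R b+\R b'+\vv$ regular for one value of $\kappa$.

Let $b''=b'-\chi(b')b/\chi(b)$. If $\pi(b'')=0$, then $\R b''+\vv$ is null and the argument of (a) applies. Otherwise $\det\cO$ is affine in $\kappa$, with slope equal to $\det\cO|_{\vv/\R e}$ times
\[
\cO(e,b)\,\cO(b'',e)-\cO(e,b'')\,\cO(b,e)=2A_\nu(e,b)\,G_x(e,b'')\,.
\]
This is generically non-zero by (\ref{Oe}).
\end{proof}

Part (c) provides the detour around a null T-duality: one first enlarges the algebra and then removes a different generator.

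\subsection{The chain of T-dualities}

\begin{proposition}\label{prop:chain}
Let $(\f,\omega)$ be regular with $\omega$ non-degenerate. Then either $\f\sim0$, or $\f\sim(\R\Delta+\vv_\theta,0)$ for some $0<\theta<1$.
\end{proposition}

\begin{proof}
If $\f$ is Abelian, Lemma~\ref{lem:abelian} applies. Otherwise $\f$ is solvable and may be taken in $\alg p$, by Proposition~\ref{prop:solv}. If $\f$ has an ideal spanned by a conjugate of $e$, we choose the conjugation so that $e\in\f$. If $\dim\pi(f)=2$, we also arrange $\pi(\f)=\langle Y_-,Y_0\rangle$. Put
\[
\vv=\f\cap\heis\,,\qquad
\alg n=\begin{cases}\f\cap(\R Y_-+\heis)&\text{if }\dim\pi(\f)=2\,,\\ \vv&\text{otherwise}\,.\end{cases}
\]
Solvable subalgebras of $\alg{so}(6)$ are Abelian, so $[\f,\f]\subset\alg n$.

The algebra $\alg n$ is nilpotent and consists of Poincar\'e generators, so $z^2G_x$ is independent of $z$ on it. Multiplying both $z^{-2}$ and $\nu$ by a large factor makes $\omega$ negligible in $\cO$. We conclude:
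\begin{quote}
$(*)$ A subalgebra of $\alg n$ which is regular with the zero cocycle is regular with every cocycle.
\end{quote}

\emph{Case 1: $e\notin\f$.} We show that $\alg n$ is Abelian and regular, so that $\f\sim\alg n\sim0$ by Lemma~\ref{lem:abelian}. For $\alg n=\vv$ this follows from $[\vv,\vv]\subset\f\cap\R e=0$ and Lemma~\ref{lem:reg}.

Otherwise $\alg n=\R b+\vv$, with $b=Y_-+N_c$ modulo $\langle P_i,e\rangle$. If $w\in\vv$ has $N$-component $N_{c'}$, then $[w,[w,b]]=|c'|^2e$, so $c'=0$. Thus $\vv$ consists of space-like translations, and $[b,\vv]\subset\f\cap\R e=0$. By $(*)$ it remains to show that $G_x$ is generically non-degenerate on $\alg n$.

If $c\neq0$, the only entry that depends on $x^i$ is $G_x(b,b)$. It contains the term $-2c\cdot x/z^2$ and has a positive cofactor, so the determinant is not identically zero. If $c=0$, then $\alg n$ consists of translations. A kernel of $G_x$ would be spanned by a null translation. It would be an ideal of $\f$, because it consists of the elements of $\alg n$ that are everywhere orthogonal to $\alg n$. Our choice of conjugation excludes this.

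\medskip

\emph{Case 2: $e\in\f$, and either $\alg n\neq\vv$ or $\varphi(\vv)\neq0$.} If $\alg n\neq\vv$, choose $b\in\alg n\setminus\vv$. Otherwise choose $b\in\vv$ with $\varphi(b)\neq0$. Every subalgebra of $\alg n$ containing $e$ and $b$ is regular. For the first choice this follows from Lemma~\ref{lem:moves}(a) and $(*)$, and for the second from Lemma~\ref{lem:reg}.

In a nilpotent algebra every subalgebra is reached by a chain of successive ideals of codimension one. With Lemma~\ref{lem:abelian} this gives $\f\sim\alg n\sim\langle e,b\rangle\sim0$.

\medskip

In the remaining cases $\vv$ is null and contains $[\f,\f]$.

\medskip

\emph{Case 3: $\vv$ is null and $\chi(\f)=0$.} Since $\omega$ is non-degenerate, some $b\in\f$ has $\varphi(b)\neq0$. Lemmas~\ref{lem:abelian} and \ref{lem:moves} give $\f\sim\R b+\vv\sim\R b+\R e+\vv_1$. Write $[w,w']=\Omega(w,w')e$ on $\vv_1$. The form $\Omega$ is invariant under $\ad b$, and (\ref{cocycle}) reads
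\begin{equation}\label{Omega}
\varphi(b)\,\Omega(w,w')=\omega([b,w],w')+\omega(w,[b,w'])\,.
\end{equation}

We claim that $\Omega=0$. It lies both in the kernel and in the image of the action of $b$ on two-forms, which proves the claim if $\ad b$ is semisimple on $\vv_1$. Otherwise $\pi(b)$ is nilpotent and the eigenvalues on $\vv_1$ are imaginary. Then $\dim\vv_1$ is $2$ or $4$, so a non-zero $\Omega$ is non-degenerate. Contracting (\ref{Omega}) with the invariant tensor $\Omega^{-1}$ would give $\varphi(b)=0$, a contradiction.

So $\vv_1$ is Abelian and contains the derived algebra of $\R b+\R e+\vv_1$. It is regular because $e\notin\vv_1$. Hence $\f\sim\vv_1\sim0$.

\medskip

\emph{Case 4: $\vv$ is null and $\chi(\f)\neq0$.} Choose $b\in\f$ with $\chi(b)=2$. Then $\f\sim\R b+\vv$. Let $S\in\alg p$ be the hyperbolic part in the real Jordan decomposition of $b$. It commutes with $b$ and normalizes $\vv$. After a conjugation preserving $\alg p$ we have $S=\Delta+sY_0$ with $s\geq0$. Its weights are $1+s$ on $P_i$, $1-s$ on $N_i$ and $2$ on $e$.

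By (\ref{cocycle}), the action of $b$ maps cocycles to coboundaries. This action is invertible on cocycles of non-zero $S$-weight, so these are exact. We may therefore take $\omega$ to be $S$-invariant on $\R b+\vv$. This does not alter $\varphi(\vv)=0$, and it gives $\varphi(b)=0$. If $S\notin\R b+\vv$, extend the cocycle by $\omega(S,\cdot)=0$. Lemma~\ref{lem:moves} then gives
\[
\R b+\vv\ \sim\ \R S+\vv\ \sim\ \R S+\alg u\,,
\]
where $\alg u\ni e$ is the part of $\vv$ of non-zero weight.

Two non-zero weights add up to zero only for $s=3$. In that case one of the two vectors is $e$, and $\varphi=0$. So $\omega$ vanishes on $\R S+\alg u$. Applying Lemma~\ref{lem:moves}(c) once more, we arrive at
\begin{equation}\label{DW}
(\R\Delta+W+\R e\,,\,0)\,,\qquad W\subset\langle P_i,N_i\rangle\,.
\end{equation}

It remains to reduce $W$. Suppose that some $Y\in\alg{sl}_2\oplus\R L$ with $\pi(Y)\neq0$ preserves $W$ and has a real eigenvalue $\mu$ on it. Exchange $\Delta$ for $Y-\mu\Delta$ by Lemma~\ref{lem:moves}(c), apply Lemma~\ref{lem:moves}(b), and exchange back. The result is (\ref{DW}) with a smaller $W$. Such a $Y$ is found as follows.
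\begin{itemize}
\item If $\dim W=4$, take $Y=Y_-$.
\item If $\dim W$ is odd, the Grassmannian has dimension three. So $W$ is preserved by some non-zero $Y$ in the four-dimensional algebra $\alg{sl}_2\oplus\R L$. This $Y$ has a real eigenvalue on $W$, and hence is not a multiple of $L$.
\item If $\dim W=2$, note that under $\alg{sl}_2$ the space $\Lambda^2(\R^2\otimes\R^2)$ is one adjoint plus three singlets. So some non-zero $Y\in\alg{sl}_2$ annihilates the bivector of $W$. It has real eigenvalues unless it is conjugate to a multiple of $J$.
\end{itemize}

We are left with the $J$-invariant planes. Identifying $P_c+N_{c'}$ with $c+ic'$ turns them into complex lines in $\mathbb C^2$. By a complex rescaling and a rotation, such a line has a generator with $c=(1,0)$ and $c'=(0,\theta)$, where $|\theta|\leq1$. The isometry $(u,v)\to(-u,-v)$ reverses the sign of $\theta$. So $W=W_\theta$ with $0\leq\theta\leq1$. For $\theta=0$ we can take $Y=Y_-$, and for $\theta=1$ we can take $Y=J+L$, which annihilates $W_1$.

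The reduction therefore stops either at $W_\theta$ with $0<\theta<1$ or at $W=0$. In the latter case $\langle\Delta,e\rangle\sim\langle Y_-,e\rangle\sim0$.
\end{proof}

\subsection{The exceptional classes}

\begin{proposition}\label{prop:exc}
Let $0<\theta<1$ and $[\f,\f]=\vv_\theta$. Then every regular pair adjacent to $(\f,\omega)$ also has derived algebra $\vv_\theta$. The algebras $\vv_\theta$ with different $\theta\in(0,1)$ are not conjugate under $O(2,4)$.
\end{proposition}

\begin{proof}
The bivector of $W_\theta$ is
\begin{equation}\label{plucker}
w_1\wedge w_2=(P_1\wedge N_1+\theta^2P_2\wedge N_2)-\theta\,(P_1\wedge P_2+N_1\wedge N_2)\,.
\end{equation}
The first term is an $\alg{sl}_2$ singlet and transforms under rotations as the symmetric matrix $\mathrm{diag}(1,\theta^2)$. The second is rotation invariant and corresponds to a multiple of $J$ in the adjoint of $\alg{sl}_2$.

An element of $O(2,4)$ taking $\vv_\theta$ to $\vv_{\theta'}$ preserves $\R e$, and it acts on $\heis/\R e$ through $GL(2,\R)\times O(2)$. It therefore preserves the ratio of the eigenvalues of that matrix, so $\theta'=\theta$. Formula (\ref{plucker}) also shows that the stabilizer of $W_\theta$ in $\alg{sl}_2\oplus\R L$ is $\R J$. Hence the normalizer of $\vv_\theta$ in $\alg g$ is
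\begin{equation}\label{normalizer}
\bigl(\langle\Delta,J\rangle\ltimes\heis\bigr)\oplus\alg{so}(6)\,.
\end{equation}

The algebra $\f$ lies in (\ref{normalizer}). Since $[\f,\f]=\vv_\theta$, it contains an element $b$ with a non-zero component $\alpha\Delta+\beta J$. This element acts invertibly on $\heis/\R e$, with eigenvalues $\alpha\pm i\beta$. Therefore $\f\cap\heis=\vv_\theta$.

\medskip

\emph{Adding a generator.} An adjacent $\f^+\supset\f$ is solvable and normalizes $[\f,\f]$, so it lies in (\ref{normalizer}). Its image in $\langle\Delta,J\rangle\oplus\alg{so}(6)$ is Abelian. Hence $[\f^+,\f^+]\subset\f\cap\heis=\vv_\theta$, and equality holds.

\medskip

\emph{Removing a generator.} An adjacent $\f^-\subset\f$ contains $\vv_\theta$. If it has a non-zero projection to $\langle\Delta,J\rangle$, its derived algebra is $\vv_\theta$. Otherwise $\f^-\subset\heis\oplus\alg{so}(6)$, and we claim that it is null.

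The cocycle identity in $\f$ for $b$, $e$ and $w\in\vv_\theta$ reads
\[
\varphi\bigl(2\alpha w+[b,w]\bigr)=0\,.
\]
The operator $2\alpha+\ad b$ has the non-zero eigenvalues $3\alpha\pm i\beta$ on $\vv_\theta/\R e$, so $\varphi(\vv_\theta)=0$. For $y\in\f^-$ we have $[y,w_i]\in\R e$. The cocycle identity for $y,w_1,w_2$ then gives $\varphi(y)=0$. Thus $\f^-$ is null, and so it is not regular.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

By Proposition~\ref{prop:rigid}, every chain of T-dualities is a chain of adjacent regular pairs, and each background determines its algebra up to conjugation. By Proposition~\ref{prop:exc}, having a derived algebra conjugate to a given $\vv_\theta$ is therefore invariant under T-duality.\footnote{Conjugacy under $O(2,4)$ and under $SO(2,4)$ agree here, since the orientation-reversing map $(u,v,x^2)\to(-u,-v,-x^2)$ preserves $\vv_\theta$.} This invariant distinguishes the endpoints in Proposition~\ref{prop:chain} from each other. Moreover, wherever $\nu(e)\neq0$, the background $M(\R\Delta+\vv_\theta,0)$ is locally a deformation generated by $r_\theta$, because $r_\theta^{-1}$ is a coboundary. This proves (a) and (b).

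For (c) it remains to treat the exceptional classes. By Lemma~\ref{lem:moves}(c), $\R\Delta+\vv_\theta\sim\R J+\vv_\theta$, and the latter algebra is unimodular.

\medskip

Each T-duality changes $\dim\f$ by one, which gives the lower bound in (d). Now let $\f$ be unimodular. We first exclude Case 4. There $\varphi$ vanishes on $[\f,\f]$, so (\ref{cocycle}) gives $\chi(y)\varphi(b)=\chi(b)\varphi(y)$ for all $y\in\f$. Thus $\varphi$ is a multiple of $\chi$, and by (\ref{Oe}) some $A_\nu$ is degenerate. But exact forms of top degree vanish on a unimodular algebra, so the Pfaffian of $A_\nu$ does not depend on $\nu$. This contradicts the non-degeneracy of $\omega$.

The chains in all other cases are descending, so they have length $\rank r$. Ideals of unimodular algebras are unimodular, so all their backgrounds solve the usual equations. Finally, the variation of $\log|\det\cO|$ under (\ref{manifest}) is proportional to the trace of $\ad y$, which vanishes. The dilaton is therefore invariant. \qed

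\section{Examples of non-Abelian classical $r$-matrices}
\label{sec:examples}

Let us return to the six examples of \cite{ORSY}. In our basis $P_0-P_3\propto e$, $D=\frac12(\Delta+Y_0)$ and $L_{03}\propto\Delta-Y_0$. None of the examples is exceptional. The table gives their supports, up to conjugation, and the least number of one-dimensional T-dualities that leads to \AdSS.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llcc}
\hline
$r$-matrix & support $\f$ & rank & T-dualities\\
\hline
$P_1\wedge D$ & $\langle D,P_1\rangle$ & 2 & 2\\
$P_0\wedge D$ & $\langle D,P_0\rangle$ & 2 & 2\\
$(P_0-P_3)\wedge(D-L_{03})$ & $\langle\Delta,e\rangle$ & 2 & 4\\
$(P_0-P_3)\wedge D$ & $\langle\Delta+Y_0,e\rangle$ & 2 & 4\\
light-like $\kappa$-Poincar\'e & $\R(\Delta-Y_0)+\heis$ & 6 & 8\\
scaling limit of Drinfeld--Jimbo & $\langle\Delta,Y_0,Y_-\rangle+\heis$ & 8 & 8\\
\hline
\end{tabular}
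\end{center}

The first three rows are the deformations undone in \cite{ORSY}. In the first two the translation is non-null, so the descending chain is regular. The last row belongs to Case 2 and also has a descending chain.

\medskip

In the third, fourth and fifth rows $\omega$ is exact, and no descending chain exists. Indeed, the first member of such a chain on which $\chi$ vanishes would contain $e$ and lie in $\heis$, so it would be null. By parity, at least $\rank r+2$ steps are needed. For the third and fourth rows, with $b=\Delta$ or $b=\Delta+Y_0$, this bound is attained by
\begin{equation}
\langle b,e\rangle\subset\langle b,Y_0,e\rangle\supset\langle Y_0,e\rangle\supset\langle Y_0\rangle\supset0\,.
\end{equation}
The Abelian algebra $\langle Y_0,e\rangle$ supplies a supergravity frame for $(P_0-P_3)\wedge D$, which was missing in \cite{ORSY}. For the $\kappa$-Poincar\'e example, with $b=\Delta-Y_0$, the bound is attained by
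\begin{equation}
\R b+\heis\ \sim\ \langle b,N_1,N_2,e\rangle\ \sim\ \langle Y_0,N_1,N_2,e\rangle\ \sim\ \langle N_1,N_2\rangle\ \sim\ 0\,.
\end{equation}
Each link consists of two T-dualities. The first two links come from Lemma~\ref{lem:moves} and the last two from Lemma~\ref{lem:abelian}.

\section{Conclusion and discussion}
\label{sec:concl}

We have found all local Abelian T-duality classes of real bosonic homogeneous Yang--Baxter deformations of \AdSS. They are the class of \AdSS{} and the classes of the $r$-matrices (\ref{rtheta}) with $0<\theta<1$. The derived algebra of the support decides the class of a given deformation. This provides the criterion asked for in \cite{ORSY}. It also answers the question of \cite{SS}, for non-null dualities, affirmatively for unimodular $r$-matrices and negatively in general.

\medskip

The obstruction comes from the Lorentzian signature. Every support is solvable, so a formal descending chain always exists. In the exceptional classes, however, every route to \AdSS{} passes through a null pair, which has no Lorentzian target space.

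\medskip

Our statements are local and classical. They do not identify periodicities, world-sheet boundary conditions or spectra. We have also not treated $r$-matrices containing supercharges, nor fermionic T-dualities. Since the Jordanian $r$-matrices of rank four have unimodular fermionic extensions \cite{BD}, it would be interesting to know whether the invariant $\theta$ survives in that larger setting.

\end{document}
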